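# The exact rate of Brownian-sheet approximation for super-Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Pu proved that the centred mass in $[0,xN]$ of one-dimensional super-Brownian motion, divided by $\sqrt N$, converges jointly in $(t,x)$ to a Brownian sheet. We prove a strong approximation with error $O(\log N)$, uniformly in time and space, and show that no coupling does better. The exact rate in their theorem is therefore $N^{-1/2}\log N$. In dimension $d\ge2$ we prove the functional limit theorem, with exact rate $N^{-1/2}\sqrt{\log N}$. The bounds are also sharp in the time horizon $T\ge1$. In particular, convergence holds if and only if $T=o(N)$ when $d=1$, and if and only if $T=o(N^2)$ when $d\ge2$.

## 1. Introduction

Let $X$ be super-Brownian motion on $\mathbb R^d$ with log-Laplace equation $\partial_tv=\frac12\Delta v-\frac12v^2$, started from Lebesgue measure $\lambda$. Write $|A|=\lambda(A)$. For $x\in\mathbb R_+^d$ put $[0,x)=\prod_i[0,x_i)$ and
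$$Z(t,x)=X_t([0,x))-x_1\cdots x_d .$$
We use the jointly continuous version of $Z$, whose existence is shown in Section 5. Set
$$V_{N,T}(t,x)=\frac{Z(Tt,Nx)}{\sqrt{TN^d}},\qquad (t,x)\in[0,1]^{1+d}.$$
A *Brownian sheet* is a continuous centred Gaussian field $W$ with $\mathbb E\,W(s,x)W(t,y)=(s\wedge t)\prod_i(x_i\wedge y_i)$.

### Previous results

Li and Pu [LP, Theorem 1.1] proved that, for $d=1$, $V_{N,1}$ converges in law in $C([0,1]^2)$ to a Brownian sheet. They give no rate. For $d\ge2$ they note that the finite-dimensional Laplace transforms converge [LP, Remark 3.2], but do not prove tightness. To my knowledge these are the best previous results on this problem.

For $d=1$ the density of $X$ solves a stochastic heat equation with coefficient $\sqrt u$. More is known for Lipschitz coefficients:

- Huang, Nualart and Viitasaari [HNV] proved the total variation rate $N^{-1/2}$ for fixed $(t,x)$, and a functional limit theorem in $t$.
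- Chen, Khoshnevisan, Nualart and Pu [CKNP] proved a functional limit theorem in $x$. They raised joint convergence in $(t,x)$ in their Remark 2.5(2), a question recalled in [LP].
- Li and Milesis [LM] recently obtained fixed-time Berry–Esseen bounds for measurable observables.

These results do not cover $\sqrt u$, and they give no rate in path space.

### New results

For $T\ge1$ and $N>0$ define
$$\ell=\begin{cases}T,&d=1,\\ \sqrt T,&d\ge2,\end{cases}\qquad n=\frac N\ell,\qquad S=\sqrt{T\ell N^{d-1}},\qquad L_d(n)=\begin{cases}\log n,&d=1,\\ \sqrt{\log n},&d\ge2.\end{cases}$$
Thus $S=T$ when $d=1$. In all dimensions,
$$\ell\ge\sqrt T,\qquad S^2=TN^d/n\ge T^2n^{d-1}.\tag{1}$$
For a coupling of $Z$ with a Brownian sheet $W$, let
$$D_{N,T}=\sup_{t\le T}\ \sup_{x\in[0,N]^d}|Z(t,x)-W(t,x)|.$$
Unless stated otherwise, the positive constants $c,C,n_0$ depend only on $d$.

**Theorem 1 (strong approximation).** On an extension of the probability space of $X$ there is a single Brownian sheet $W$ such that, for all $T\ge1$, $n\ge3$ and $p\ge1$,
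$$\|D_{N,T}\|_p\le C\Big(S\sqrt{p+\log n}+T(p+\log n)\Big).$$
In particular, $\mathbb P\big(D_{N,T}>CS\,L_d(n)\big)\le1/n$.

**Theorem 2 (optimality).** For all $T\ge1$, all $n\ge n_0$, and every coupling of $Z$ with a Brownian sheet on $[0,T]\times[0,N]^d$,
$$\mathbb P\big(D_{N,T}<cS\,L_d(n)\big)\le4/n .$$

Let $\pi$ and $\mathcal W_p$ be the Lévy–Prokhorov and $p$-Wasserstein distances between laws on $C([0,1]^{1+d})$ with the supremum norm.

**Corollary 3.**

(i) Uniformly in $T\ge1$ and $n\ge n_0$,
$$\pi(V_{N,T},W)\asymp\mathcal W_p(V_{N,T},W)\asymp\frac{L_d(n)}{\sqrt n},$$
with constants depending only on $d$ and $p\in[1,\infty)$.

(ii) Along any sequence of pairs $(N,T)$ with $T\ge1$, $V_{N,T}$ converges in law to a Brownian sheet if and only if $n\to\infty$.

(iii) For the sheet of Theorem 1, almost surely,
$$c\le\liminf_{N\to\infty}\frac{D_{N,1}}{N^{(d-1)/2}L_d(N)}\le\limsup_{N\to\infty}\frac{D_{N,1}}{N^{(d-1)/2}L_d(N)}\le C.$$
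The first inequality holds for every coupling.

The theorem of Li and Pu is the convergence statement in (ii) for $d=T=1$. Our coupling also gives a quantitative answer to the question recalled in [LP].

**Theorem 4 (Lipschitz coefficients).** Let $U$ solve $\partial_tU=\frac12\partial_x^2U+\sigma(U)\xi$ on $\mathbb R$ with $U(0,\cdot)=1$. Here $\xi$ is space-time white noise, $\sigma$ is Lipschitz and $\sigma(1)\ne0$. Put $a(r)=\mathbb E\,\sigma(U(r,0))^2$. On an extension of the probability space there is a continuous centred Gaussian field $G$, with covariance $(x\wedge y)\int_0^{s\wedge t}a(r)\,dr$, such that for $N\ge3$
$$\mathbb P\Big(\sup_{t\le1,\,0\le x\le N}\Big|\int_0^x(U(t,y)-1)\,dy-G(t,x)\Big|>e^{C_\sigma(\log N)^{2/3}}\Big)\le\frac1N .$$
Hence the central limit theorem holds in $C([0,1]^2)$, with Lévy–Prokhorov error at most $N^{-1/2+o(1)}$.

We do not claim that the bound in Theorem 4 is optimal.

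### Method and credit

At each time $s$ we expand the martingale noise of $X$ in the Haar system of the random measure $X_s$. The coefficients are independent Brownian motions, and we reassemble them in the Haar system of $\lambda$. A deterministic inequality (Lemma 5) bounds the quadratic variation of the error by a squared Hellinger distance between $X_s$ and $\lambda$. Lemma 8 controls this distance on all scales at once.

The dyadic scheme is inspired by Komlós, Major and Tusnády [KMT], and by its Haar formulation due to Rio [R] and Koltchinskii [Ko]. For the two-parameter Kiefer process, [KMT] gives an error $\log^2N$. Here the continuous martingale structure gives $\log N$. Predictable couplings of martingale measures were built by optimal transport in [FGM]. The lower bounds follow the classical Bártfai and Erdős–Rényi idea of comparing maximal increments.

## 2. Standard tools

Let $P_t$ be the heat semigroup and $\gamma_t$ its kernel. Write $\mu(f)=\int f\,d\mu$.

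A continuous orthogonal martingale measure $M$ [W] has *intensity* $(\mu_s)$ if the integrals $M_t(\varphi)=\int_0^t\!\int\varphi_s(y)M(ds,dy)$ satisfy
$$\langle M(\varphi),M(\varphi')\rangle_t=\int_0^t\mu_s(\varphi_s\varphi'_s)\,ds .$$
These integrals are defined for predictable $\varphi$ with $\mathbb E\int_0^t\mu_s(\varphi_s^2)ds<\infty$. We always assume that $\mu_s$ is predictable and locally finite, and that $\mathbb E\int_0^t\mu_s(A)ds<\infty$ for bounded $A$.

We use the following facts about super-Brownian motion; see [P, Chapter II], and [I, KS] for infinite initial measures.

**(S1)** Sums of independent super-Brownian motions are super-Brownian motions. Started from $\nu$, the process satisfies $\mathbb EX_t(f)=\nu(P_tf)$. If $\nu$ is finite, then
$$\mathbb Ee^{-\theta X_t(1)}=\exp\Big(-\frac{\nu(1)\theta}{1+\theta t/2}\Big),\qquad\theta\ge0.$$

**(S2)** $X$ is continuous in the space of tempered measures and has a martingale measure $M$ with intensity $(X_s)$. For every $C^1$ path $s\mapsto w_s$ of Schwartz functions,
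$$X_t(w_t)=\lambda(w_0)+\int_0^tX_s(\partial_sw_s+\tfrac12\Delta w_s)\,ds+M_t(w).$$
Consequently, for bounded integrable $f$,
$$X_t(f)-\lambda(f)=\int_0^t\!\!\int P_{t-s}f(y)\,M(ds,dy).\tag{2}$$

We also use three general inequalities.

**(BDG)** For a continuous martingale $Y$ with $Y_0=0$ and $p\ge2$,
$$\Big\|\sup_{t\le T}|Y_t|\Big\|_p\le C\sqrt p\,\|\langle Y\rangle_T\|_{p/2}^{1/2},$$
with an absolute constant $C$ [CK].

**(K)** Let $Y$ be a process indexed by $[0,1]^m$, $m\le d+1$, with values in a separable Banach space. Suppose that $p\ge8(d+1)$ and $\|Y(u)-Y(v)\|_p\le\Lambda|u-v|^{1/4}$. Then $Y$ has a continuous version, and $\|\sup_{u,v}|Y(u)-Y(v)|\|_p\le C\Lambda$. This is Kolmogorov's criterion. The constant is independent of $p$ because dyadic chaining gives the bound $C\Lambda\sum_{k\ge0}2^{k(m/p-1/4)}$.

**(E)** If $Y\ge0$ and $\mathbb Ee^Y\le e^\kappa$, then $\|Y\|_q\le\kappa+q$ for $q\ge1$. This follows by integrating $\mathbb P(Y>\kappa+z)\le e^{-z}$.

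## 3. Coupling a martingale measure with white noise

A *cell* is a dyadic cube $2^j(k+[0,1)^d)$, with $j\in\mathbb Z$ and $k\in\mathbb Z_+^d$, or a box obtained by halving such a cube successively in coordinates $1,\dots,i$ for some $i<d$. Halving a cell $I$ in the next coordinate gives its two children $I_0,I_1$. Any two cells are nested or disjoint.

Let $\mu$ be locally finite and put $m_i=\mu(I_i)$. If $m_0m_1>0$, define
$$\rho_I=\sqrt{\frac{m_0m_1}{m_0+m_1}},\qquad\psi_I^\mu=\rho_I\Big(\frac{\mathbf 1_{I_0}}{m_0}-\frac{\mathbf 1_{I_1}}{m_1}\Big).$$
Otherwise put $\psi^\mu_I=0$. The nonzero $\psi_I^\mu$ are orthonormal in $L^2(\mu)$. The $\psi_I^\lambda$ form a Haar basis of $L^2(\mathbb R_+^d)$. Write $c_I^\mu(f)=\mu(f\psi_I^\mu)$.

Call $(R,\mathcal P,A)$ *admissible* if $R$ is a cell, $\mathcal P$ is a finite partition of $R$ into cells, and $A$ is a union of members of $\mathcal P$. Let $\mathcal I$ be the set of cells $I\subset R$ that strictly contain a member of $\mathcal P$. These are the internal nodes of the binary tree with root $R$ and leaves $\mathcal P$. With $0/0=0$, put
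$$e^\mu=\frac{\mu(A)}{\sqrt{\mu(R)}},\qquad H_{\mathcal P}(\mu,\nu)^2=\sum_{J\in\mathcal P}\Big(\sqrt{\mu(J)}-\sqrt{\nu(J)}\Big)^2 .$$

The constants in the next lemma do not depend on the depth of the tree.

**Lemma 5.** For every admissible triple and all locally finite $\mu,\nu$, with $H=H_{\mathcal P}(\mu,\nu)$,
$$\mu(A)=(e^\mu)^2+\sum_{I\in\mathcal I}c_I^\mu(\mathbf 1_A)^2,\tag{3}$$
$$\sum_{I\in\mathcal I}\big(c_I^\mu(\mathbf 1_A)-c_I^\nu(\mathbf 1_A)\big)^2\le9H^2,\qquad|e^\mu-e^\nu|\le2H.\tag{4}$$

*Proof.* All quantities depend only on the masses of the members of $\mathcal P$. They are continuous in these masses, also where some vanish, because $|c_I^\mu(\mathbf 1_A)|\le\sqrt{m_0\wedge m_1}$ and $e^\mu\le\sqrt{\mu(R)}$. We may therefore assume that all masses are positive.

Since $\#\mathcal I=\#\mathcal P-1$, the functions $\psi_I^\mu$, $I\in\mathcal I$, together with $\mathbf 1_R/\sqrt{\mu(R)}$, form an orthonormal basis of the $\mathcal P$-measurable functions. Parseval's identity gives (3).

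For $\tau\in[0,1]$ define a measure $\mu_\tau$ on the $\sigma$-field generated by $\mathcal P$, and a function $g=g_\tau$, by
$$\sqrt{\mu_\tau(J)}=(1-\tau)\sqrt{\nu(J)}+\tau\sqrt{\mu(J)},\qquad g=\frac{\sqrt{\mu(J)}-\sqrt{\nu(J)}}{\sqrt{\mu_\tau(J)}}\ \text{ on }J\in\mathcal P.$$
Then $\partial_\tau\mu_\tau=2g\mu_\tau$ and $\|g\|_{L^2(\mu_\tau)}=H$.

Below, all coefficients refer to $\mu_\tau$, and $f_I$ denotes the $\mu_\tau$-average of $f$ over $I$. Let $f=\mathbf 1_A-\frac12$ on $R$. Then $|f|=\frac12$, and for $I\in\mathcal I$,
$$c_I(\mathbf 1_A)=c_I(f)=\rho_I(f_{I_0}-f_{I_1}).$$
We have
$$\partial_\tau\log\rho_I=g_{I_0}+g_{I_1}-g_I,\qquad\partial_\tau f_{I_i}=2(fg)_{I_i}-2f_{I_i}g_{I_i}.$$
Using the identity
$$2(f_{I_0}g_{I_0}-f_{I_1}g_{I_1})=(f_{I_0}-f_{I_1})(g_{I_0}+g_{I_1})+(f_{I_0}+f_{I_1})(g_{I_0}-g_{I_1}),$$
we obtain
$$\partial_\tau c_I(f)=2c_I(fg)-(f_{I_0}+f_{I_1})\,c_I(g)-g_I\,c_I(f).\tag{5}$$
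By Bessel's inequality, each of the first two terms has $\ell^2(\mathcal I)$-norm at most $H$.

For the third term we use the usual proof of the dyadic Carleson embedding. Let $g^*(y)=\max\{|g_I|:y\in I\in\mathcal I\cup\mathcal P\}$. For $I\in\mathcal I$, Bessel's inequality gives
$$\sum_{I'\in\mathcal I,\,I'\subset I}c_{I'}(f)^2\le\tfrac14\mu_\tau(I).$$
Apply this to the maximal cells $I\in\mathcal I$ with $g_I^2>z$. They are disjoint and contained in $\{(g^*)^2>z\}$. Hence
$$\sum_{I\in\mathcal I}g_I^2c_I(f)^2=\int_0^\infty\sum_{I:\,g_I^2>z}c_I(f)^2\,dz\le\tfrac14\|g^*\|^2_{L^2(\mu_\tau)}\le H^2,$$
where the last step is Doob's inequality.

Thus (5) has $\ell^2(\mathcal I)$-norm at most $3H$. Integrating over $\tau$ proves the first part of (4). The second part follows from
$$|\partial_\tau e^{\mu_\tau}|=\mu_\tau(R)^{-1/2}\Big|\int_Rg\,\Big(2\cdot\mathbf 1_A-\frac{\mu_\tau(A)}{\mu_\tau(R)}\Big)d\mu_\tau\Big|\le2H.\qquad\square$$

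**Proposition 6.** Let $M$ be a continuous orthogonal martingale measure with intensity $(\mu_s)$. On an extension of the filtered probability space there is a space-time white noise $W$ on $\mathbb R_+\times\mathbb R_+^d$ such that, for every admissible $(R,\mathcal P,A)$, the process $M(A)-W(A)$ is a continuous martingale and
$$\langle M(A)-W(A)\rangle(ds)\le\Big(17H_{\mathcal P}(\mu_s,\lambda)^2+\frac{3|A|^2}{|R|}\Big)ds.\tag{6}$$

*Proof.* Adjoin independent Brownian motions $\beta^I$, one for each cell, independent of the original space. Define
$$B_t^I=\int_0^t\!\!\int\psi_I^{\mu_s}(y)\,M(ds,dy)+\int_0^t\mathbf 1_{\{\mu_s(I_0)\mu_s(I_1)=0\}}\,d\beta_s^I .$$
The integrands are predictable, and orthonormality gives $\langle B^I,B^{I'}\rangle_t=t\,\mathbf 1_{\{I=I'\}}$. By Lévy's theorem the $B^I$ are independent Brownian motions. Therefore
$$W_t(f)=\sum_Ic_I^\lambda(f)B_t^I,\qquad f\in L^2(\mathbb R_+^d),$$
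defines a space-time white noise.

Fix an admissible triple and abbreviate $c_I^\mu=c_I^\mu(\mathbf 1_A)$. Since $d\langle M(A),B^I\rangle_s=c_I^{\mu_s}ds$, the bracket in (6) has density
$$\mu_s(A)+|A|-2\sum_Ic_I^{\mu_s}c_I^\lambda .$$
The infinite sum is justified by $L^2$ convergence and Bessel's inequality.

Consider a cell $I\notin\mathcal I$. If $I$ is disjoint from $R$ or lies in a member of $\mathcal P$, then $c_I^\lambda=0$. Otherwise $I$ strictly contains $R$. Then $A$ lies in one child of $I$, so $c_I^{\mu_s}c_I^\lambda\ge0$. By (3), the density is therefore at most
$$\sum_{I\in\mathcal I}(c_I^{\mu_s}-c_I^\lambda)^2+(e^{\mu_s})^2+(e^\lambda)^2 .$$
By (4), with $H=H_{\mathcal P}(\mu_s,\lambda)$, this is at most $9H^2+8H^2+3(e^\lambda)^2$. $\square$

We write $W(t,x)$ for the continuous version of $W_t([0,x))$. It is a Brownian sheet, and its construction involves neither $N$ nor $T$.

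## 4. Exponential estimates for super-Brownian motion

Put $\Phi_t(y)=y/(1-ty/2)$. The next lemma is a standard supersolution estimate; compare [P, Lemma III.3.6].

**Lemma 7.** Let $t>0$.

(a) If $f$ is bounded and measurable, has bounded support, and satisfies $\sup f<2/t$, then $\mathbb Ee^{X_t(f)}\le e^{\lambda(\Phi_t\circ f)}$. The function $f$ may change sign.

(b) If $g\ge0$ is bounded and integrable and $q\ge1$, then
$$\|X_t(g)\|_q\le2\lambda(g)+q\int_0^t\|P_rg\|_\infty\,dr .$$

*Proof.* Suppose that a $C^1$ path of Schwartz functions satisfies $\partial_rw\ge\frac12\Delta w+\frac12w^2$ on $[0,t]$. By (S2) and Itô's formula, $s\mapsto\exp X_s(w_{t-s})$ is a positive local supermartingale. Hence
$$\mathbb Ee^{X_t(w_0)}\le e^{\lambda(w_t)}.\tag{7}$$

(a) For $f\in C_c^\infty$ take $w_r=P_r(\Phi_r\circ f)$. Since $\partial_r\Phi_r=\frac12\Phi_r^2$, Jensen's inequality gives
$$\partial_rw-\tfrac12\Delta w=\tfrac12P_r\big((\Phi_r\circ f)^2\big)\ge\tfrac12w^2.$$
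So (7) applies. For general $f$, take mollifications $f_\varepsilon$, whose values lie in $[\inf f,\sup f]$. The function $\Phi_t$ is Lipschitz on that interval, and $\mathbb E|X_t(f_\varepsilon-f)|\le\lambda(|f_\varepsilon-f|)\to0$. Fatou's lemma gives (a).

(b) Put $\kappa(r)=\int_0^r\|P_sg\|_\infty ds$. By homogeneity and (E), it suffices to show that $\kappa(t)\le1$ implies $\mathbb Ee^{X_t(g)}\le e^{2\lambda(g)}$. For Schwartz $g$, take $w_r=P_rg/(1-\kappa(r)/2)$. Then
$$\partial_rw-\tfrac12\Delta w=\tfrac12\|w_r\|_\infty w_r\ge\tfrac12w_r^2,\qquad\lambda(w_t)\le2\lambda(g),$$
so (7) gives the claim. For general $g$, approximate by $P_\varepsilon(g\mathbf 1_{\{|y|\le1/\varepsilon\}})$, which does not increase $\kappa$, and use Fatou's lemma. $\square$

Combining (b), (BDG) and Minkowski's inequality, we obtain for $p\ge2$ and bounded deterministic $\varphi\in L^2([0,T]\times\mathbb R^d)$
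$$\Big\|\sup_{t\le T}|M_t(\varphi)|\Big\|_p\le C\sqrt p\,\|\varphi\|_{L^2}+Cp\Big(\int_0^T\!\!\int_0^T\|P_r(\varphi_s^2)\|_\infty\,dr\,ds\Big)^{1/2}.\tag{8}$$

**Lemma 8.** If $\mathcal P$ consists of $K$ disjoint cells and $t>0$, then
$$\mathbb E\exp\big(H_{\mathcal P}(X_t,\lambda)^2/t\big)\le3^K .$$

*Proof.* For $J\in\mathcal P$ let $u_J=\sqrt{|J|}$ and $\delta_J=\sqrt{X_t(J)}-u_J$. We claim that for every $\mathcal Q\subset\mathcal P$, all signs $\epsilon_J$ and all $k_J>0$,
$$\mathbb P(\epsilon_J\delta_J>k_J\text{ for all }J\in\mathcal Q)\le\exp\Big(-\frac2t\sum_{J\in\mathcal Q}k_J^2\Big).\tag{9}$$

Put $v_J=u_J+\epsilon_Jk_J$. If some $v_J\le0$, the event is empty. Otherwise let $\theta_J=\frac2t(1-u_J/v_J)$. This number is less than $2/t$ and has sign $\epsilon_J$, so $\theta_JX_t(J)\ge\theta_Jv_J^2$ on the event. Also $\Phi_t(\theta_J)=\theta_Jv_J/u_J$, and hence
$$\theta_Jv_J^2-|J|\Phi_t(\theta_J)=\theta_Jv_J(v_J-u_J)=2k_J^2/t .$$
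Markov's inequality and Lemma 7(a), with $f=\sum_{J\in\mathcal Q}\theta_J\mathbf 1_J$, prove (9).

Now write
$$e^{\delta_J^2/t}=1+\sum_{\epsilon=\pm1}\int_0^\infty\frac{2k}te^{k^2/t}\,\mathbf 1_{\{\epsilon\delta_J>k\}}\,dk .$$
Multiply over $J$, expand the product, and apply (9) to each term. The expectation is at most
$$\Big(1+2\int_0^\infty\frac{2k}te^{-k^2/t}dk\Big)^K=3^K.\qquad\square$$

## 5. Proof of Theorem 1

Let $W$ be given by Proposition 6 for the martingale measure of $X$. Put
$$M(t,x)=M_t([0,x)),\qquad\Gamma=Z-M,\qquad\Lambda_p=S\sqrt p+Tp .$$

**Lemma 9.** Let $p\ge2$ and $t,t'\in[0,T]$. Let $x,x'\in[0,N]^d$ differ in one coordinate only, by an amount $w$. Then
$$\Big\|\sup_{s\le T}|M(s,x)-M(s,x')|\Big\|_p+\|\Gamma(t,x)-\Gamma(t,x')\|_p\le C\Lambda_p\,(w/\sqrt T)^{1/2},\tag{10}$$
$$\Big\|\sup_{s\le T}|W(s,x)-W(s,x')|\Big\|_p\le C\Lambda_p\,(w/\ell)^{1/2},\tag{11}$$
$$\|\Gamma(t,x)-\Gamma(t',x)\|_p\le C\Lambda_p\,(|t-t'|/T)^{1/4}.\tag{12}$$

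*Proof.* The two boxes differ by a slab $E$ with
$$T|E|\le TwN^{d-1}=S^2w/\ell,\qquad\|P_r\mathbf 1_E\|_\infty\le w/\sqrt r .$$
The first bound and (BDG) give (11).

For (10), take $\varphi_s=\mathbf 1_E$ or $\varphi_s=\mathbf 1_{\{s<t\}}P_{t-s}\mathbf 1_E$. By (2), these give the spatial increments of $M$ and $Z$ respectively. In both cases $\varphi_s^2\le\varphi_s$. Thus $\|\varphi\|_{L^2}^2\le T|E|\le S^2w/\sqrt T$, and the double integral in (8) is at most $2T^2w/\sqrt T$. This proves (10).

For (12), let $\delta=t-t'>0$ and $A=[0,x)$. By (2), $\Gamma(t,x)-\Gamma(t',x)=M_T(\varphi)$, where
$$\varphi_s=\mathbf 1_{\{s<t'\}}P_{t'-s}(P_\delta\mathbf 1_A-\mathbf 1_A)+\mathbf 1_{\{t'\le s<t\}}(P_{t-s}\mathbf 1_A-\mathbf 1_A).$$
The symmetric difference of $A$ and $A+y$ has volume at most $2N^{d-1}\sum_i|y_i|$. Hence $\|P_r\mathbf 1_A-\mathbf 1_A\|_{L^1}\le2dN^{d-1}\sqrt r$. Since $|\varphi|\le1$,
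$$\|\varphi\|_{L^2}^2\le2dTN^{d-1}\sqrt\delta\le2dS^2(\delta/T)^{1/2}.$$
Next, $\|\partial_r\gamma_r\|_{L^1}\le d/r$ gives $\|\varphi_s\|_\infty\le1\wedge\frac{d\delta}{t'-s}$ for $s<t'$. So $\int_0^T\|\varphi_s\|_\infty^2ds\le C\delta$, and the double integral in (8) is at most $CT\delta$. This proves (12). $\square$

By (K), the fields $M$, $\Gamma$ and $Z$ have jointly continuous versions, which we use from now on. By continuity, $Z(t,x)+x_1\cdots x_d$ is nondecreasing in each $x_i$, simultaneously for all $t$.

Let $h$ be the power of two with $\ell/2<h\le\ell$. Increasing $N$ by a factor of at most $4/3$, we may assume that $N$ is a multiple of $h$. It suffices to prove
$$\|D_{N,T}\|_p\le C\Lambda_p\qquad\text{for }p\ge\log n+8(d+1).\tag{13}$$
Indeed, for general $p\ge1$ we then apply (13) with exponent $p+\log n+8(d+1)$. Fix $p$ as in (13).

**Step 1: grid points.** Let $x\in h\mathbb Z^d\cap[0,N]^d$ and $A=[0,x)$. Let $R=[0,2^mh)^d$ with $m=\lceil\log_2(2n^2)\rceil$. Its side is at least $nN$, so by (1)
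$$T|A|^2/|R|\le TN^d/n=S^2 .$$

Starting from $R$, split a dyadic cube into its $2^d$ subcubes whenever it meets both $A$ and $A^c$. Cubes of side $h$ are never split, so this produces an admissible triple $(R,\mathcal P,A)$.

If a cube is split, then all its coordinate intervals meet $[0,N)$, and for some $i$ its $i$-th interval contains $x_i$. So at most $d(1+2n/2^j)^{d-1}$ cubes of side $2^jh$ are split. Therefore
$$K:=\#\mathcal P\le1+2^dd\sum_{j=1}^m(1+2n/2^j)^{d-1}\le C(\log n+n^{d-1}).\tag{14}$$

Lemma 8 and (E) give $\|H_{\mathcal P}(X_s,\lambda)^2\|_{p/2}\le Cs(K+p)$. Using (6), then (14), (1) and $p\ge\log n$, we get
$$\|\langle M(A)-W(A)\rangle_T\|_{p/2}\le CT^2(K+p)+3S^2\le C(S^2+T^2p).$$
By (BDG),
$$\Big\|\sup_{t\le T}|M(t,x)-W(t,x)|\Big\|_p\le C\Lambda_p .\tag{15}$$

**Step 2: one grid cube.** Let $Q=x+[0,h]^d\subset[0,N]^d$, where $x$ is a grid point. We show that
$$\Big\|\sup_{[0,T]\times Q}|Z-W|\Big\|_p\le C\Lambda_p.\tag{16}$$

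Suppose first that $\ell=\sqrt T$, which covers $d\ge2$. For $y\in Q$,
$$|Z-W|(t,y)\le|M-W|(t,x)+|M(t,y)-M(t,x)|+|W(t,y)-W(t,x)|+|\Gamma(t,y)|.$$
The first term is controlled by (15). For the next two, rescale $Q$ to the unit cube and apply (K) to the $C[0,T]$-valued fields $M(\cdot,y)$ and $W(\cdot,y)$, using (10), (11) and $h\le\sqrt T$. For the last term, rescale $[0,T]\times Q$ and apply (K), using (10), (12) and $\Gamma(0,\cdot)=0$. This gives (16).

Now let $d=1$. For $y\in Q$, monotonicity gives
$$Z(t,x)-h\le Z(t,y)\le Z(t,x+h)+h.$$
Hence
$$|Z-W|(t,y)\le h+\max_{x'\in\{x,x+h\}}\Big(|M-W|(t,x')+|\Gamma(t,x')|+|W(t,y)-W(t,x')|\Big).$$
Here $h\le T\le\Lambda_p$. The three terms in parentheses are controlled by (15), by (K) with (12), and by (K) with (11), respectively. This gives (16).

**Step 3: all cubes.** There are at most $(2n)^d\le n^{2d}$ grid cubes. So (16) gives
$$\|D_{N,T}\|_p\le n^{2d/p}C\Lambda_p\le e^{2d}C\Lambda_p,$$
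which is (13).

Finally, (1) shows that $S\sqrt{\log n}+T\log n\le2S\,L_d(n)$ in every dimension. The probability bound in Theorem 1 follows from the moment bound with $p=\log n$ and Markov's inequality. $\square$

## 6. Optimality

### Proof of Theorem 2 for $d=1$

We show that some short interval carries more mass than a Gaussian increment can match. Each event below concerns $X$ alone or $W$ alone, so its probability does not depend on the coupling. Throughout, $n$ is large.

Write $X=\sum_{k\in\mathbb Z}X^k$, where the $X^k$ are independent and start from Lebesgue measure on $[kT,(k+1)T)$. Let $J_k$ be this interval enlarged by $b=2T\sqrt{\log n}$ on each side. Let $\mathcal K=\{k:J_k\subset[0,N]\}$. Then
$$n/2\le\#\mathcal K\le n,\qquad|J_k|\le5T\sqrt{\log n}.$$

By (S1), $X_T^k(1)$ is the sum of a Poisson$(2)$ number of independent exponential variables of mean $T/2$. Hence
$$\mathbb P\big(X_T^k(1)>\tfrac T4\log n\big)\ge(1-e^{-2})n^{-1/2}.$$
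By independence, this event occurs for some $k\in\mathcal K$ with probability at least $1-e^{-\sqrt n/4}$.

The formula for the mean and $T\ge1$ give
$$\mathbb E\sum_{k\in\mathcal K}X_T^k(J_k^c)\le2nTe^{-b^2/(2T)}\le2T/n .$$
So this sum exceeds $T$ with probability at most $2/n$. Thus, with probability at least $1-3/n$,
$$\max_{k\in\mathcal K}\big(X_T(J_k)-|J_k|\big)\ge T\big(\tfrac14\log n-1-5\sqrt{\log n}\big).$$

The increment $W_T(J_k)$ is centred Gaussian with variance at most $5T^2\sqrt{\log n}$. By a union bound, with probability at least $1-1/n$,
$$\max_{k\in\mathcal K}W_T(J_k)\le5T(\log n)^{3/4}.$$
For every $k\in\mathcal K$ we have $2D_{N,T}\ge X_T(J_k)-|J_k|-W_T(J_k)$. Hence $D_{N,T}\ge\frac1{10}T\log n$ with probability at least $1-4/n$. $\square$

### Proof of Theorem 2 for $d\ge2$

Here we use that heat flow reduces the variance of thin slabs. Fix $\alpha\in(0,1)$, to be chosen below, and let $w=\alpha\sqrt T$. For $0\le k<\lfloor n\rfloor$ put
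$$E_k=[kw,(k+1)w)\times[0,N)^{d-1}\subset[0,N]^d .$$
The variables $W_T(E_k)$ are independent centred Gaussians of variance $T|E_k|=\alpha S^2$. A standard normal variable exceeds $\sqrt{\log n}$ with probability at least $c/\sqrt{n\log n}$. So for large $n$, with probability at least $1-1/n$,
$$\max_kW_T(E_k)\ge\sqrt\alpha\,S\sqrt{\log n}.$$

By (2), $X_T(E_k)-|E_k|=M_T(\varphi)$ with $\varphi_s=P_{T-s}\mathbf 1_{E_k}$. We have $|\varphi|\le1$ and
$$\|\varphi\|_{L^2}^2\le|E_k|\int_0^T\frac w{\sqrt r}\,dr=2\alpha^2S^2 .$$
Apply (8) with $p=2\log n$, then Markov's inequality and a union bound. By (1), $T\le S/\sqrt n$. So with probability at least $1-1/n$,
$$\max_k\big|X_T(E_k)-|E_k|\big|\le C_1S\sqrt{\log n}\,\Big(\alpha+\sqrt{\tfrac{\log n}n}\Big),$$
where $C_1$ does not depend on $\alpha$.

Choose $\alpha$ with $C_1\alpha\le\sqrt\alpha/4$. Then take $n$ so large that $C_1\sqrt{(\log n)/n}\le\sqrt\alpha/4$. Each $E_k$ is a difference of two boxes of the form $[0,x)$. Hence $2D_{N,T}\ge\frac12\sqrt\alpha\,S\sqrt{\log n}$ with probability at least $1-2/n$. $\square$

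### Proof of Corollary 3

The field $W(Tt,Nx)/\sqrt{TN^d}$ is a Brownian sheet. By (1), its uniform distance from $V_{N,T}$ is $D_{N,T}/(S\sqrt n)$.

(i) Theorem 1 gives both upper bounds. By Theorem 2, under every coupling the distance is at least $cL_d(n)/\sqrt n$ with probability at least $1-4/n$. This gives the lower bound for $\mathcal W_p$.

By Strassen's theorem, $\pi<\eta$ would yield a coupling in which the distance exceeds $\eta$ with probability at most $\eta$. This is impossible for $\eta=cL_d(n)/(2\sqrt n)$ and large $n$, which gives the lower bound for $\pi$.

(ii) Sufficiency follows from (i). Suppose instead that $n\le n_1$ along a subsequence. If $d=1$, then $V_{N,T}(1,1)\ge-\sqrt{n_1}$. If $d\ge2$, then (2) and scaling give
$$\mathbb E\,V_{N,T}(1,\dots,1)^2=\int_0^1\|P_{s/n^2}\mathbf 1_{[0,1)^d}\|_{L^2}^2\,ds\le\int_0^1\|P_{s/n_1^2}\mathbf 1_{[0,1)^d}\|_{L^2}^2\,ds<1 .$$
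In neither case can $V_{N,T}(1,\dots,1)$ converge in law to a standard normal variable.

(iii) Apply the Borel–Cantelli lemma to Theorems 1 and 2 along $N=2^k$, and use that $D_{N,1}$ is nondecreasing in $N$. $\square$

## 7. Proof of Theorem 4

In this section constants depend on $\sigma$. The solution $U$ is jointly continuous, $L^2$-continuous and stationary in space. Let $\mathsf D$ be the Malliavin derivative. We use [CKNP, Lemma 4.2 and its proof] for white noise: for $p\ge2$, $s\le1$, $y\in\mathbb R$ and almost every $(r,z)\in(0,s)\times\mathbb R$,
$$\|U(s,y)\|_p\le e^{Cp^2},\qquad\|\mathsf D_{r,z}U(s,y)\|_p\le e^{Cp^2}\gamma_{s-r}(y-z).\tag{17}$$

Now let $M(ds,dy)=\sigma(U(s,y))\xi(ds,dy)$ and $Z(t,x)=\int_0^x(U(t,y)-1)dy$. The mild equation gives (2) with $U(t,y)dy$ in place of $X_t$. By (BDG) and (17),
$$\Big\|\sup_{t\le1}|M_t(\varphi)|\Big\|_p\le e^{Cp^2}\|\varphi\|_{L^2}\tag{18}$$
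for deterministic $\varphi$.

**The function $a$ is bounded away from zero on $[0,1]$.** It is continuous, so it suffices to exclude $a(s)=0$. In that case $\sigma(U(s,\cdot))\equiv0$ almost surely. Choose $\eta>0$ such that $\sigma$ has no zero in $(1-\eta,1+\eta)$. By continuity, either $U(s,\cdot)\ge1+\eta$ everywhere or $U(s,\cdot)\le1-\eta$ everywhere. Then $|Z(s,x)|\ge\eta x$ for all $x$. This contradicts the bound $\|Z(s,x)\|_2\le C\sqrt x$ from (18).

**The coupling.** The martingale measure $a(s)^{-1/2}M(ds,dy)$ has intensity
$$\mu_s(dy)=a(s)^{-1}\sigma(U(s,y))^2\,dy,$$
and $\mathbb E\mu_s=\lambda$. Let $W$ be the white noise given by Proposition 6 for this martingale measure. Let $G(t,x)$ be the continuous version of $\int_0^t\sqrt{a(s)}\,dW_s([0,x))$. It is Gaussian with the required covariance.

For a bounded interval $J$, the chain rule, Hölder's inequality and (17) give
$$\|\mathsf D_{r,z}\,\mu_s(J)\|_p\le e^{Cp^2}P_{s-r}\mathbf 1_J(z).$$
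As in [HNV, CKNP], the Clark–Ocone formula and (BDG) then yield
$$\|\mu_s(J)-|J|\|_p^2\le Cp\int_0^s\!\!\int\|\mathsf D_{r,z}\,\mu_s(J)\|_p^2\,dz\,dr\le e^{Cp^2}|J|.$$
Since $(\sqrt u-\sqrt v)^2\le(u-v)^2/v$, it follows that
$$\|H_{\mathcal P}(\mu_s,\lambda)^2\|_{p/2}\le e^{Cp^2}\#\mathcal P.$$

**The estimate.** We follow Section 5 with $d=T=1$, so that $\ell=h=S=1$ and $n=N$. We may assume that $N$ is an integer. The partition in Step 1 has $\#\mathcal P\le C\log N$ and $|A|^2/|R|\le1$. Since $a$ is bounded, (6) and (BDG) give, for each integer $x\le N$,
$$\Big\|\sup_{t\le1}|M(t,x)-G(t,x)|\Big\|_p\le e^{Cp^2}\sqrt{\log N}.$$

By (18) and the $L^2$ bounds in the proof of Lemma 9, estimates (10)–(12) hold with $G$ in place of $W$ and $e^{Cp^2}$ in place of $\Lambda_p$. The first case of Step 2 applies, because $\ell=\sqrt T$. Taking the maximum over the $N$ unit intervals gives, for $p\ge16$,
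$$\Big\|\sup_{[0,1]\times[0,N]}|Z-G|\Big\|_p\le e^{Cp^2}N^{1/p}\sqrt{\log N}.$$

Choose $p=16+(\log N)^{1/3}$. The right side is then at most $e^{C'(\log N)^{2/3}}$. By Markov's inequality, the supremum exceeds $e^{(C'+1)(\log N)^{2/3}}$ with probability at most $e^{-p(\log N)^{2/3}}\le1/N$.

The Lévy–Prokhorov bound follows because the field $N^{-1/2}G(t,Nx)$ has the same law as $G$. $\square$
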